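# Cosmic Censorship of Rotating Anti-de Sitter Black Hole beyond the Test-Particle Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a rotating anti-de Sitter black hole can exceed its extremal bound when backreaction is kept exactly. We introduce a foliation that extends inverse mean curvature flow to rotating initial data. It carries a quasi-local mass that is monotone and is constant on Kerr-AdS. For axisymmetric maximal data that admit this foliation with the standard asymptotics, we prove the sharp Penrose inequality with angular momentum. The matter is assumed to have non-negative energy density and no angular momentum density. The energy is then at least the extremal value, without any assumption of smallness, stationarity or stability. The global existence of the foliation is a hypothesis, which we do not remove.

## 1 Introduction

The mass of a rotating black hole consists of an irreducible part, fixed by the horizon area, and a part that can be extracted [1]. At fixed angular momentum the mass has a minimum, attained by the extremal black hole. Below this minimum the stationary metric has a naked singularity. Cosmic censorship [2] predicts that a black hole cannot be driven to such values.

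Anti-de Sitter (AdS) black holes describe thermal states of a conformal field theory [3], and rotation is more delicate for them than in flat space. The angular velocity of an extremal Kerr-AdS black hole exceeds the Hawking-Reall bound [4]. Black holes beyond this bound are unstable to non-axisymmetric perturbations [5].

Following Wald [6], Gwak and Lee showed that a test particle cannot overspin the extremal Kerr-AdS black hole [7]. Natário, Queimada and Vicente extended this to all test fields that obey the null energy condition [8]. Sorce and Wald included second-order backreaction for Kerr-Newman black holes [9], and their method has been applied to charged AdS black holes [10] and carried to higher orders [11]. These arguments are perturbative. Beyond first order they also assume that the perturbation settles down to a stationary black hole, which the instability makes doubtful for near-extremal Kerr-AdS.

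An exact test is an inequality for initial data. Without a cosmological constant, Dain proved the mass-angular momentum inequality in axisymmetry [12]. The Penrose inequality with angular momentum was obtained under an extra condition in [13], and a recent preprint proves its sharp form [14]. These proofs use a harmonic map structure that the cosmological constant destroys. In AdS, spinors give $E\ge |J|/\ell$ [15], and another recent preprint proves the Penrose inequality without an angular momentum term [16]. No rotating Kerr-AdS black hole saturates either bound. The Geroch mass along inverse mean curvature flow [17, 18] also gives bounds with angular momentum [19], but it is not constant on the Kerr solution.

In this paper, we construct a monotone mass that is constant on every Kerr-AdS black hole, including the extremal one. We take Carter's form of the metric [20] and let its two structure functions depend arbitrarily on both the radial and the polar coordinate. The scalar curvature is then a linear expression minus two squares. This was suggested by toric almost-Kähler geometry, where the scalar curvature is Abreu's linear expression corrected by the square of the Nijenhuis tensor [21]. We use the identity to prove

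$$E^2\ \ge\ \frac{A}{16\pi}\left(1+\frac{A}{4\pi\ell^2}\right)^2+J^2\left(\frac{4\pi}{A}+\frac1{\ell^2}\right)$$

for deformations of any amplitude that admit the associated foliation. To our knowledge, this is the first nonlinear lower bound on the energy that is saturated by the whole Kerr-AdS family. Like the argument of Geroch, Jang and Wald [17], it assumes a smooth foliation. It does not settle the inequality for all axisymmetric data.

Section 2 describes the black hole and the initial data. Section 3 derives an exact mass formula. Section 4 proves the inequalities, treats the case of equality and constructs examples. Section 5 summarizes the results and their limits.

## 2 The Rotating AdS Black Hole and Its Deformations

We set $G=\ell=1$ and $x=\cos\theta$. For a spin parameter $0\le a<1$, let

$$\rho^2=r^2+a^2x^2,\quad \gamma=r^2+a^2,\quad z=1-x^2,\quad \alpha=az,\quad \Xi=1-a^2 ,$$

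so that $\gamma-a\alpha=\rho^2$. Consider the metric

$$ds^2=-\frac{\Delta}{\rho^2}\left(dt-\frac{\alpha}{\Xi}d\phi\right)^2+\frac{P}{\rho^2}\left(a\,dt-\frac{\gamma}{\Xi}d\phi\right)^2+\rho^2\left(\frac{dr^2}{\Delta}+\frac{dx^2}{P}\right). \tag{1}$$

The Kerr-AdS solution has $\Delta=\Delta_0-2mr$ and $P=P_0$, where

$$\Delta_0=\gamma(1+r^2),\qquad P_0=z(1-a^2x^2).$$

A horizon at $r_h$ fixes $m=\Delta_0(r_h)/2r_h$. In the non-rotating frame, the mass, angular momentum, angular velocity and area $A=4\pi s$ are given by [22]

$$M_B=\frac{m}{\Xi^2},\quad J_B=aM_B,\quad \Omega=\frac{a(1+r_h^2)}{r_h^2+a^2},\quad s=\frac{r_h^2+a^2}{\Xi}. \tag{2}$$

Substitution gives

$$M_B-\Omega J_B=\frac{r_h(1+r_h^2)}{2\Xi},\qquad M_B=M(s,J_B), \tag{3}$$

where

$$M(s,J)^2=\frac{s(1+s)^2}{4}+J^2\left(1+\frac1s\right).$$

The extremal mass is $M_{\rm ext}(J)=\min_s M(s,J)$. The minimum is at $4J^2=s^2(1+s)(1+3s)$, where

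$$\left(\frac{dM_{\rm ext}}{dJ}\right)^2=\Omega^2=1+\frac{1+2s}{s(2+3s)}. \tag{4}$$

Along this curve $J$ increases with $s$ and $\Omega$ decreases. Hence $M_{\rm ext}$ is concave for $J\ge0$.

We describe the black hole after an absorption by initial data $(g,K)$ on its exterior. The data are maximal, ${\rm tr}K=0$, and invariant under $\eta=\partial_\phi$. The general axisymmetric metric is

$$g=h+f^2(d\phi+\mathcal B)^2,\qquad d\mathcal B=\beta\,{\rm vol}_h ,$$

where $h$, $f$ and $\mathcal B$ are defined on the two-dimensional orbit space. We use the constraints

$$R+6-|K|^2=16\pi\mu,\qquad \nabla^i(K_{ik}\eta^k)=8\pi j . \tag{5}$$

Here $\mu$ and $j$ are the energy and angular momentum densities of the matter, and we assume that $r\mu$ and $j$ are integrable. The angular momentum within a sphere with outward normal $\nu$ is $\frac1{8\pi}\oint K(\eta,\nu)\,dA$. Its limits at the horizon and at infinity are $J_h$ and $J=J_h+\int j\,dV$.

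A *Carter foliation* with spin parameter $a$ is a coordinate system $r>r_h>0$, $-1\le x\le1$ on the orbit space such that

$$\nabla r\cdot\nabla x=0,\qquad \gamma^2|\nabla x|^2-\alpha^2|\nabla r|^2=\Xi^2f^2 . \tag{6}$$

Define $\Delta=\rho^2|\nabla r|^2$ and $P=\rho^2|\nabla x|^2$. Then Eq. (6) says that

$$h=\rho^2\left(\frac{dr^2}{\Delta}+\frac{dx^2}{P}\right),\qquad f^2=\frac{F}{\Xi^2\rho^2},\qquad F=P\gamma^2-\Delta\alpha^2 . \tag{7}$$

Thus $h$ and $f$ are those of a slice of Eq. (1), with functions $\Delta(r,x)$ and $P(r,x)$ of both coordinates. The leaves $S_r$ are the spheres of constant $r$.

For $a=0$, the area element of $S_r$ is $r^2dx\,d\phi$, and the leaves move by inverse mean curvature flow. For $a\ne0$, the principal symbol of Eq. (6) has determinant proportional to $\alpha^2|\nabla r|^2\xi_1^2+\gamma^2|\nabla x|^2\xi_2^2$, in a frame along $\nabla r$ and $\nabla x$. The system is therefore elliptic off the axis, and it can be satisfied at any one point by choosing the two gradients. A determined elliptic system that holds at one point has a smooth solution near that point [23]. So Eq. (7) places no local restriction on the metric off the axis.

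Globally, we impose three conditions.

1. **Regularity.** The functions $\Delta$ and $P/z$ are smooth for $r\ge r_h$ and $|x|\le1$. There $P/z$ and $F/z$ are positive, and $\Delta>0$ for $r>r_h$. The absence of conical singularities requires $P/z=\Xi$ at $x=\pm1$.

2. **Horizon.** We have $\Delta(r_h,x)=0$, and $K$ is bounded near $r_h$. A simple zero of $\Delta$ gives a minimal surface, and a double zero gives an extremal throat. The area element is $\sqrt{F/P}\,dx\,d\phi/\Xi$, so the horizon area is the one in Eq. (2). The shape of the horizon is free.

3. **Infinity.** For some $\tau>3/2$, the quantities $\Delta/\Delta_0-1$, $P/P_0-1$ and $f\mathcal B$, their first covariant derivatives, and $K$ have norm $O(r^{-\tau})$.

The choice $\Delta=\Delta_0$, $P=P_0$, $\mathcal B=0$ gives the hyperbolic metric $g_0$ in spheroidal coordinates. Its static lapse is $N_0^2=(1+r^2)(1-a^2x^2)/\Xi$. With $e=g-g_0$, the energy is the standard flux [24]

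$$E=\lim_{r\to\infty}\frac1{16\pi}\oint_{S_r}\Big[N_0({\rm div}\,e-d\,{\rm tr}\,e)+({\rm tr}\,e)\,dN_0-e(\nabla N_0,\cdot)\Big](\nu)\,dA , \tag{8}$$

computed with $g_0$. From now on, $M_B$, $J_B$ and $\Omega$ denote the values (2) for the parameters $(r_h,a)$ of the foliation.

## 3 The Thermodynamics under Finite Deformation

We insert the functions $\Delta$ and $P$ of the data into Eq. (1). The resulting stationary metric is auxiliary and need not solve any field equation. It supplies a lapse $N$ and an angular velocity $\hat\Omega$, measured in the non-rotating frame:

$$N=\frac{\sqrt{\Delta P}}{\Xi f},\qquad \hat\Omega=a+\frac{\Xi(aP\gamma-\Delta\alpha)}{F}=\frac{a(P\Delta_0-\Delta P_0)}{F}. \tag{9}$$

Both are smooth on the axis, and $N\,dV=\rho^2dr\,dx\,d\phi/\Xi$. At the horizon $\hat\Omega=\Omega$ for every $x$, and at infinity $\hat\Omega=O(r^{-\tau})$.

We first compute the scalar curvature $\hat R$ of the auxiliary metric. Let $\mathsf G$ be its $(t,\phi)$ block. Then $W=\sqrt{\Delta P}$ is a constant multiple of $\sqrt{-\det\mathsf G}$, and

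$$\hat R=R_h-\frac{2\nabla_h^2W}{W}+\frac{|\nabla W|^2}{W^2}-\frac14h^{AB}\,{\rm tr}\left(\mathsf G^{-1}\partial_A\mathsf G\,\mathsf G^{-1}\partial_B\mathsf G\right). \tag{10}$$

Put $\lambda=\ln\Delta$, $p=\ln P$ and $\sigma=\ln\rho^2$. We use the one-forms $\theta^0=dt-\alpha\,d\phi/\Xi$ and $\theta^1=a\,dt-\gamma\,d\phi/\Xi$, for which $d\phi/\Xi=(a\theta^0-\theta^1)/\rho^2$. In this basis:

- $\mathsf G^{-1}\partial_r\mathsf G$ has diagonal entries $\lambda_r-\sigma_r$ and $p_r+\sigma_r$. The product of its off-diagonal entries is $-4a^2r^2P/(\Delta\rho^4)$.
- $\mathsf G^{-1}\partial_x\mathsf G$ has diagonal entries $\lambda_x+\sigma_x$ and $p_x-\sigma_x$. The product of its off-diagonal entries is $-4a^2x^2\Delta/(P\rho^4)$.

After multiplication by $\rho^2$, the radial derivatives in the four terms of Eq. (10) give, in order,

$$\begin{aligned}
&-\Delta\left[\sigma_{rr}-p_{rr}+\tfrac12(\lambda_r-p_r)(\sigma_r-p_r)\right],\\
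&-\Delta_{rr}-\Delta(p_{rr}+\lambda_rp_r),\\
&\tfrac14\Delta(\lambda_r+p_r)^2,\\
&-\tfrac14\Delta\left[(\lambda_r-\sigma_r)^2+(p_r+\sigma_r)^2\right]+2a^2r^2P/\rho^4 .
\end{aligned}$$

Their sum is

$$-\Delta_{rr}-\tfrac12\Delta p_r^2-\Delta\left(\sigma_{rr}+\tfrac12\sigma_r^2\right)+\frac{2a^2r^2P}{\rho^4}.$$

In the same way, the polar derivatives give

$$-P_{xx}-\tfrac12P\lambda_x^2-P\left(\sigma_{xx}+\tfrac12\sigma_x^2\right)+\frac{2a^2x^2\Delta}{\rho^4}.$$

Now $\sigma_{rr}+\frac12\sigma_r^2=2a^2x^2/\rho^4$ and $\sigma_{xx}+\frac12\sigma_x^2=2a^2r^2/\rho^4$. The last two terms of each sum therefore cancel against those of the other, and we obtain

$$\rho^2\hat R=-\Delta_{rr}-P_{xx}-\frac\Delta2\left(\frac{P_r}{P}\right)^2-\frac P2\left(\frac{\Delta_x}{\Delta}\right)^2 . \tag{11}$$

For Kerr-AdS this gives $\hat R=-12$, as it should.

Next we bring in the constraints. Define the trace-free tensor

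$$\hat K_{ik}=-\frac1N\,\eta_{(i}\nabla_{k)}\hat\Omega .$$

For $\mathcal B=0$, it is the extrinsic curvature of the slices of Eq. (1). The one-form $\mathcal B$ lowers $R$ by $f^2\beta^2/2$ and changes neither $|\hat K|^2$ nor $\nabla^2N$. The $3+1$ decomposition of $\hat R$ thus reads

$$\hat R=R+\tfrac12f^2\beta^2+|\hat K|^2-\frac{2\nabla^2N}{N}. \tag{12}$$

The momentum constraint gives

$$N\,K\cdot\hat K=-\nabla^i\left(\hat\Omega K_{ik}\eta^k\right)+8\pi\hat\Omega j . \tag{13}$$

We eliminate $R$ from Eq. (12) with the Hamiltonian constraint and write $|K|^2+|\hat K|^2=|K-\hat K|^2+2K\cdot\hat K$. Equations (11) and (13) then give the local identity

$$16\pi(N\mu+\hat\Omega j)+N\mathcal Q=N\left(6-\frac{\Delta_{rr}+P_{xx}}{\rho^2}\right)+2\nabla^i\left(\nabla_iN+\hat\Omega K_{ik}\eta^k\right), \tag{14}$$

where

$$\mathcal Q=|K-\hat K|^2+\frac{f^2\beta^2}{2}+\frac{\Delta}{2\rho^2}\left(\frac{P_r}{P}\right)^2+\frac{P}{2\rho^2}\left(\frac{\Delta_x}{\Delta}\right)^2\ \ge0 . \tag{15}$$

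The right side of Eq. (14) can be integrated exactly between two leaves. Regularity on the axis gives $\int_{-1}^1P_{xx}\,dx=-4\Xi$, so

$$\int_{-1}^1(6\rho^2-P_{xx})\,dx=12r^2+4 .$$

The flux of the lapse is

$$2\oint_{S_r}\partial_\nu N\,dA=\frac{2\pi}{\Xi}\int_{-1}^1\left[\Delta_r-\Delta\,\partial_r\ln\frac{f^2}{P}\right]dx ,$$

and its first term cancels the integral of $-\Delta_{rr}$. We therefore define the quasi-local mass

$$\mathcal M(r)=\frac{r(1+r^2)}{2\Xi}-\frac1{8\Xi}\int_{-1}^1\Delta\,\partial_r\ln\frac{f^2}{P}\,dx+\frac1{8\pi}\oint_{S_r}\hat\Omega\,K(\eta,\nu)\,dA . \tag{16}$$

It satisfies

$$\mathcal M(r_2)-\mathcal M(r_1)=\int_{r_1<r<r_2}\left(N\mu+\hat\Omega j+\frac{N\mathcal Q}{16\pi}\right)dV . \tag{17}$$

For $a=0$, $\mathcal M$ is the Geroch mass with its cosmological term. On Kerr-AdS every term in the integrand vanishes, so $\mathcal M$ is constant.

It remains to find the two limits of $\mathcal M$. At the horizon, $\Delta\to0$, the function $\partial_r\ln(f^2/P)$ stays bounded, and $\hat\Omega\to\Omega$ uniformly. By Eq. (3),

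$$\mathcal M(r_h)=M_B-\Omega J_B+\Omega J_h . \tag{18}$$

At infinity, let $w_1$, $w_2$ and $w_3$ be the deviations of $\ln(\rho/\sqrt\Delta)$, $\ln(\rho/\sqrt P)$ and $\ln f$ from their values for $g_0$. They are $O(r^{-\tau})$, and their $r$-derivatives are $O(r^{-\tau-1})$. For $g_0$ we have $f^2=\gamma z/\Xi$, and the first two terms of Eq. (16) cancel. The last term of Eq. (16) and the terms quadratic in $w_i$ are $O(r^{3-2\tau})$. Hence

$$\mathcal M=\frac1{8\Xi}\int_{-1}^1\Delta_0\left[-2\partial_r(w_2+w_3)+\frac{4r}{\gamma}w_1\right]dx+o(1). \tag{19}$$

To compare this with Eq. (8), let $k$ and $H$ be the second fundamental form and the mean curvature of $S_r$ in $g_0$. The variation $\delta H$ produced by $e$ obeys

$$({\rm div}\,e-d\,{\rm tr}\,e)(\nu)=-2\delta H-k\cdot e-{\rm div}_S\,e(\nu,\cdot).$$

After an integration by parts on $S_r$, the integrand of Eq. (8) becomes $-2N_0\delta H-N_0\,k\cdot e+(\partial_\nu N_0)\,{\rm tr}_Se$. The terms linear in $\mathcal B$ drop out by axisymmetry. Up to $o(1)$, the flux is

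$$\frac1{8\Xi}\int_{-1}^1\Delta_0\left[-2\partial_r(w_2+w_3)+\left(\frac{2r}{\rho^2}+\frac{2r}{\gamma}\right)w_1+\left(\frac{2r}{1+r^2}-\frac{2r}{\rho^2}\right)w_2+\left(\frac{2r}{1+r^2}-\frac{2r}{\gamma}\right)w_3\right]dx .$$

The coefficients of $w_i$ here differ from those in Eq. (19) by $O(r^{-3})$. The two integrals therefore differ by $O(r^{1-\tau})$, and $\mathcal M(\infty)=E$.

Combining this with Eqs. (17) and (18), we arrive at

$$E-M_B=\Omega\,(J-J_B)+\int\left[N\mu+(\hat\Omega-\Omega)j\right]dV+\frac1{16\pi}\int N\mathcal Q\,dV . \tag{20}$$

This is an exact first law at fixed horizon area. All the gravitational backreaction is contained in the last term, which is never negative.

## 4 The Validity of Cosmic Censorship

We now suppose that the matter left outside the horizon has $\mu\ge0$ and $j=0$. This includes vacuum data with gravitational waves. We orient $\phi$ so that $J\ge0$.

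**Theorem.** *Let axisymmetric maximal data have $\mu\ge0$, $j=0$ and a Carter foliation satisfying conditions 1–3. Let $A=4\pi s$ be the horizon area.*

*(a) The energy satisfies*

$$E-M_B\ \ge\ \Omega\,(J-J_B). \tag{21}$$

*Equality holds if and only if the data are those of a slice $t={\rm const}$ of Kerr-AdS.*

*(b) If the spin parameter of the foliation is the one determined by the area and angular momentum, $a=J/M(s,J)$, then*

$$E\ \ge\ M(s,J)\ \ge\ M_{\rm ext}(J). \tag{22}$$

*In this case $E=M_{\rm ext}(J)$ only for the extremal Kerr-AdS black hole.*

*(c) If $(r_h,a)$ are the parameters of an extremal black hole, then $E\ge M_{\rm ext}(J)$ for every value of $J\geq 0$.*

Inequality (21) follows at once from Eq. (20). It has the form of the test-particle relation $\delta M_B\ge\Omega\,\delta J_B$ of [7], but the differences are now finite.

For part (b), Eqs. (2) and (3) give $a=J_B/M(s,J_B)$. Since $J/M(s,J)$ is strictly increasing in $J$, the hypothesis implies $J_B=J$. Then Eq. (21) is the first inequality in Eq. (22). The second is the definition of $M_{\rm ext}$, and it is an equality only at the extremal area.

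For part (c), the line $M_B+\Omega(J-J_B)$ is tangent to $M_{\rm ext}$ at $J_B$ by Eq. (4). It lies above $M_{\rm ext}(J)$ by concavity.

Suppose now that equality holds in Eq. (21). Then $\mu=0$ and $\mathcal Q=0$. It follows that $K=\hat K$, that $\mathcal B$ can be removed by redefining $\phi$, and that $P_r=\Delta_x=0$. Condition 3 forces $P=P_0$, and we write $\Delta=\Delta_0-V(r)$.

If $a=0$, then $\mathcal M=V/2r$ is constant. If $a\ne0$, we use the momentum constraint for $K=\hat K$, which reads

$$\partial_r\left(\frac{f^4\hat\Omega_r}{P}\right)+\partial_x\left(\frac{f^4\hat\Omega_x}{\Delta}\right)=0 . \tag{23}$$

Here $F=z(\Xi\gamma\rho^2+a^2zV)$ and $\hat\Omega=aVP_0/F$, so that

$$\frac{f^4\hat\Omega_r}{P}=\frac{az\,T[V]}{\Xi^3\rho^4},\qquad \frac{f^4\hat\Omega_x}{\Delta}=-\frac{2a^3xz^2V}{\Xi^3\rho^4}, \tag{24}$$

where $T[V]=\gamma\rho^2V'-2r(\gamma+\rho^2)V$. Equation (23) becomes

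$$\frac{az\gamma}{\Xi^3\rho^2}\left[V''-\frac{4(rV'-V)}{\rho^2}\right]=0 .$$

Since $\rho^2$ depends on $x$ and $V$ does not, we must have $rV'=V$. In both cases $V=2mr$, and the data are Kerr-AdS. The converse is immediate, and the theorem is proved.

The assumption $j=0$ can be relaxed in the inequalities, since only the sign of the matter integral in Eq. (20) is used. The dominant energy condition gives this sign whenever $N\ge f|\hat\Omega-\Omega|$ on the support of the matter.

Finally, we show that the hypotheses of part (b) hold for infinite-dimensional families of data near extremality. Take any Kerr-AdS black hole with $r_h\le a$. This range contains all extremal black holes and a neighborhood of them. Set

$$P=P_0,\qquad \mathcal B=0,\qquad V=r\,(2m+u),\qquad u(r_h)=0,\qquad u'=\epsilon\,(r-r_h)^n\chi(r).$$

Here $n=1$ in the extremal case and $n=0$ otherwise. The function $\chi$ is smooth and non-increasing, positive for $r<r_h+\delta$ and zero beyond. Conditions 1–3 hold for small $\epsilon>0$.

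We choose $K=(Z\otimes\eta+\eta\otimes Z)/f^2$, where $Z$ is orthogonal to $\eta$ and $\sqrt g\,Z^i$ has its Kerr-AdS value. Then ${\rm tr}K=0$, ${\rm div}K=0$ and $J=J_B$. By Eq. (24),

$$|\hat K|^2=\frac{a^2z^2}{2F^2\rho^6}\left(P\,T[V]^2+4a^4x^2z^2\Delta V^2\right). \tag{25}$$

The same formula gives $|K|^2$ if $V$ is replaced by $2mr$ while $\Delta$ and $F$ are left unchanged. Also $T[V]=\gamma\rho^2ru'-C(2m+u)$, with $C=2r^2\gamma+\rho^2(r^2-a^2)$.

For this form of $\Delta$, the stress tensor of the auxiliary metric is known [25]. It is diagonal in the frame of Eq. (1), with density $\varrho$ and tangential pressure $p_\perp$ given by

$$8\pi\varrho=\frac{r^2u'}{\rho^4},\qquad 8\pi(\varrho+p_\perp)=\frac{2r^2u'}{\rho^4}-\frac{ru''+2u'}{2\rho^2}.$$

An observer normal to the slice measures $\hat\mu=\varrho+(\varrho+p_\perp)\Delta\alpha^2/F$. The density of our data obeys $16\pi\mu=16\pi\hat\mu+|\hat K|^2-|K|^2$. Dropping non-negative terms, we find

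$$16\pi\mu\ \ge\ \frac{u'}{\rho^4}\left[2r^2-\frac{a^2z^2PC\gamma r(2m+u)}{F^2}\right]+\frac{\Delta\alpha^2}{F}\left[\frac{(4r^2-2\rho^2)u'}{\rho^4}-\frac{ru''}{\rho^2}\right]. \tag{26}$$

At $r=r_h$ we have $F=P\gamma^2$, $2mr=\gamma(1+r^2)$, $z^2\le P$ and $C\le r^2(3r^2+a^2)$. The first bracket is therefore at least

$$\frac{r^2}{\gamma^2}\left[(1-r^2)\gamma^2-r^2(1+r^2)(a^2-r^2)\right]>0 .$$

The sign follows from $a^2-r^2\le a^2(1-r^2)$ and $\gamma^2\ge4a^2r^2$.

Since $\Delta=O((r-r_h)^{n+1})$ and $u''\le nu'/(r-r_h)$, the second term of Eq. (26) is at least $-c\,(r-r_h)u'$ for a constant $c$. Thus $\mu>0$ on $r_h<r<r_h+\delta$ when $\delta$ and $\epsilon$ are small. Farther out $\hat\mu=0$ and $u>0$, so Eq. (25) gives $\mu>0$ off the axis.

We may now change $\Delta$ and $P$ by any two $C^2$-small functions of $(r,x)$ with compact support off the axis and the horizon, keeping $\sqrt g\,Z^i$ fixed. The data still have $\mu\ge0$, $j=0$ and $J=J_B$, so they satisfy the hypotheses of part (b). Smallness is needed only to construct these examples, and plays no role in the theorem.

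## 5 Summary

We have tested the extremal bound of the rotating AdS black hole with the full constraint equations. Along a Carter foliation, the mass (16) increases from the horizon to the total energy, and its change is a matter term plus a sum of squares. This gives the exact first law (20) and the sharp Penrose inequality (22), with equality only for Kerr-AdS. A black hole described by such data after an absorption cannot be overspun, however large its deformation. The argument covers the whole range $a<\ell$, including extremal black holes beyond the Hawking-Reall bound.

The result concerns initial data and does not prove cosmic censorship for their evolution. It is also conditional on the foliation. The foliation always exists locally off the axis, and it exists globally for the families in Section 4, but we have not constructed it for arbitrary axisymmetric data. In particular, the requirement $P\to P_0$ is a true restriction: already for $a=0$, the leaves of inverse mean curvature flow need not become round in AdS [26]. Removing this hypothesis for $J\neq0$ remains open.

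## References

[1] D. Christodoulou, Phys. Rev. Lett. **25**, 1596 (1970).

[2] R. Penrose, Riv. Nuovo Cim. **1**, 252 (1969).

[3] E. Witten, Adv. Theor. Math. Phys. **2**, 505 (1998).

[4] S. W. Hawking and H. S. Reall, Phys. Rev. D **61**, 024014 (2000).

[5] S. R. Green, S. Hollands, A. Ishibashi and R. M. Wald, arXiv:1512.02644.

[6] R. M. Wald, Annals Phys. **82**, 548 (1974).

[7] B. Gwak and B.-H. Lee, *Cosmic Censorship of Rotating Anti-de Sitter Black Hole*, JCAP **02** (2016) 015.

[8] J. Natário, L. Queimada and R. Vicente, arXiv:1601.06809.

[9] J. Sorce and R. M. Wald, arXiv:1707.05862.

[10] X.-Y. Wang and J. Jiang, arXiv:1911.03938.

[11] A. Sang and J. Jiang, arXiv:2108.03454.

[12] S. Dain, J. Differential Geom. **79**, 33 (2008).

[13] M. Khuri, B. Sokolowsky and G. Weinstein, arXiv:1902.00501.

[14] OpenAI, *The Kerr–Newman Penrose Inequality for Axisymmetric Electrovacuum Exteriors*, preprint (2026), github.com/openai/math.

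[15] P. T. Chruściel, D. Maerten and P. Tod, JHEP **11** (2006) 084.

[16] OpenAI, *The Penrose inequality for maximal asymptotically hyperbolic initial data*, preprint (2026), github.com/openai/math.

[17] R. Geroch, Ann. N.Y. Acad. Sci. **224**, 108 (1973); P. S. Jang and R. M. Wald, J. Math. Phys. **18**, 41 (1977).

[18] G. Huisken and T. Ilmanen, J. Differential Geom. **59**, 353 (2001).

[19] P. Anglada, arXiv:1708.04646.

[20] B. Carter, Commun. Math. Phys. **10**, 280 (1968).

[21] M. Abreu, Int. J. Math. **9**, 641 (1998); M. Lejmi, arXiv:0908.0859; V. Apostolov and G. Maschler, J. Eur. Math. Soc. **21**, 1319 (2019).

[22] M. M. Caldarelli, G. Cognola and D. Klemm, Class. Quantum Grav. **17**, 399 (2000); G. W. Gibbons, M. J. Perry and C. N. Pope, Class. Quantum Grav. **22**, 1503 (2005).

[23] M. E. Taylor, *Partial Differential Equations III*, Springer, Chapter 14.

[24] P. T. Chruściel and M. Herzlich, Pacific J. Math. **212**, 231 (2003).

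[25] M. Gürses and F. Gürsey, J. Math. Phys. **16**, 2385 (1975); J. C. S. Neves and A. Saa, Phys. Lett. B **734**, 44 (2014).

[26] A. Neves, J. Differential Geom. **84**, 191 (2010).
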